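# A short proof of sublinear variance for directed last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham proved that the point-to-point directed last-passage time on $\mathbb Z^d$ with Gaussian weights has variance $O(N/\log N)$ for every $d\ge2$. We give a short proof whose only non-elementary input is hypercontractivity. We squeeze the passage time between an average of slightly shorter passage times and an average of slightly longer ones. Deleting coordinate hyperplanes shows that the two averages have nearly the same mean. The method also extends the theorem to all i.i.d. weights with a finite moment of order greater than $2d$.

## 1. Introduction

Fix $d\ge2$, let $u=e_1+\dots+e_d$, and let $(\omega(v))_{v\in\mathbb Z^d}$ be i.i.d. real weights. A *directed path* has steps in $\{e_1,\dots,e_d\}$. We identify a path with its set of vertices, excluding its starting point. For $x\le y$ coordinatewise, put
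$$
T(x,y)=\max_{\gamma:x\to y}\ \sum_{v\in\gamma}\omega(v),
$$
where the maximum is over directed paths. A maximizing path is a *geodesic*. Write
$$
T_n=T(0,nu),\qquad a_n=\mathbb E\,T_n .
$$
Implicit constants depend only on $d$ and the law of the weights.

**Theorem 1** (Graham [8, Theorem 1.1]). *For standard Gaussian weights and every $d\ge 2$,*
$$
\operatorname{Var}T_N=O(N/\log N).
$$

### Previous work

Benjamini, Kalai and Schramm [3] proved the $N/\log N$ bound for first-passage percolation with two-valued weights. They combined Talagrand's $L^1$–$L^2$ inequality [11] with averaging over translations. Benaïm and Rossignol [2] and Damron, Hanson and Sosoe [7] treated more general weights. In that model the triangle inequality shows that a small translation of the endpoints hardly changes the passage time. Directed passage times are not a metric, so this step is the main difficulty in Theorem 1.

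For directed paths with a *free* endpoint, Chatterjee [5] proved the bound in the plane. Alexander and Zygouras [1] treated positive temperature in all dimensions. Chatterjee [6] later gave a simpler proof for point-to-plane passage times in all dimensions. These results do not cover a fixed endpoint.

For Theorem 1 itself, the simplest proof I know of is still Graham's. Its core is the estimate
$$
\|T(-e_1,Nu)-T(0,Nu)\|_2=O(N^{1/4}\log N),
$$
obtained by showing that a geodesic quickly leaves the boundary of its box. This uses Gaussian tail bounds for passage times, a shape theorem, a strict inequality for the limit shape proved by an inductive coupling, and a reflection argument. Graham also treats free endpoints, and uniform and gamma weights.

### What is new

The proof below needs neither that estimate nor any of its four ingredients. The new step is Lemma 3, an elementary deletion argument which gives
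$$
a_n-a_{n-1}\le C\sqrt{\log (n+1)}.
$$
With a free endpoint, such a bound follows by dropping the last step of the path. With a fixed endpoint, we instead delete $d$ coordinate hyperplanes from the box and close the gaps. This bound on means is enough to finish the proof.

The other ideas are known. Lemma 1 is a form of Talagrand's inequality, and Lemma 2 is the averaging idea of [3]. Averages over starting points both ahead of and behind the origin were used for the free-endpoint polymer in [1].

Section 2 is the entire proof of Theorem 1. Section 3, which is not needed for it, recovers Graham's other variance bounds and extends them to general weights.

## 2. Proof of Theorem 1

We start with the standard analytic tool, and include its derivation from hypercontractivity.

**Lemma 1.** *Let $f$ be a Lipschitz function of finitely many independent standard Gaussians, and let $m>1$. If*
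$$
\sum_v\|\partial_vf\|_2^2\le A\qquad\text{and}\qquad\sum_v\|\partial_vf\|_1^2\le A/m,
$$
*then $\operatorname{Var}f\le 2A/\log m$.*

*Proof.* Write $g_k$ for the degree-$k$ part of the Hermite expansion of $g\in L^2$, and put $Q_sg=\sum_k s^{k/2}g_k$ for $0\le s\le1$. Nelson's hypercontractive inequality [10] states that $\|Q_sg\|_2\le\|g\|_{1+s}$. Hence
$$
\operatorname{Var}f=\int_0^1\sum_{k\ge1}ks^{k-1}\|f_k\|_2^2\,ds
=\int_0^1\sum_v\|Q_s\partial_vf\|_2^2\,ds
\le\int_0^1\sum_v\|\partial_vf\|_{1+s}^2\,ds .
$$
With $\theta=\frac{1-s}{1+s}$, Hölder's inequality gives $\|g\|_{1+s}\le\|g\|_1^\theta\|g\|_2^{1-\theta}$. By Hölder's inequality for sums, the last integrand is therefore at most $(A/m)^\theta A^{1-\theta}\le Am^{-(1-s)/2}$. Integrate over $s$. ∎

### Averages have small variance

For a finite set $Z\subset\mathbb Z^d$, let
$$
F_n(Z)=\frac1{|Z|}\sum_{z\in Z}T(z,z+nu).
$$
By translation invariance, $\mathbb E F_n(Z)=a_n$.

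**Lemma 2.** *If $Z$ consists of $m\ge2$ points with the same coordinate sum, then $\operatorname{Var}F_n(Z)\le 2dn/\log m$.*

*Proof.* Let $\gamma_z$ be the almost surely unique geodesic from $z$ to $z+nu$. Almost surely, the derivative of $F_n(Z)$ with respect to $\omega(v)$ is
$$
\rho_v=\frac1m\sum_{z\in Z}\mathbf 1\{v\in\gamma_z\}.
$$
Clearly $0\le\rho_v\le1$ and $\sum_v\rho_v=dn$. A directed path meets $v-Z$ at most once, so translation invariance gives
$$
\mathbb E\rho_v=\frac1m\sum_{z\in Z}\mathbb P(v-z\in\gamma_0)\le\frac1m .\tag{1}
$$
Thus $\sum_v\mathbb E[\rho_v^2]\le dn$ and $\sum_v(\mathbb E\rho_v)^2\le dn/m$. Apply Lemma 1. ∎

### The mean has small increments

Let $B_n=\{0,\dots,n\}^d$ and $M_n=\max_{v\in B_n}|\omega(v)|$.

**Lemma 3.** *For any integrable i.i.d. weights and every $n\ge1$,*
$$
a_n-a_{n-1}\le 2d^2\,\mathbb EM_n .
$$

*Proof.* For $1\le k\le n$, let $H_k$ be the set of points of $B_n$ with some coordinate equal to $k$. Let $\pi_k:B_n\to B_{n-1}$ subtract $1$ from every coordinate that is at least $k$. This map fixes $0$ and restricts to a bijection from $B_n\setminus H_k$ to $B_{n-1}$. Therefore
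$$
\omega_k(\pi_kv)=\omega(v),\qquad v\in B_n\setminus H_k,
$$
defines i.i.d. weights on $B_{n-1}$, all bounded in absolute value by $M_n$. Their passage time $T^{(k)}$ from $0$ to $(n-1)u$ has mean $a_{n-1}$.

Let $\gamma$ be a geodesic for $T_n$, and let $r_k=|\gamma\cap H_k|$. The map $\pi_k$ collapses the $k$-th step of $\gamma$ in each of the $d$ directions and preserves all other steps. So it turns $\gamma$ into a directed path $\gamma'$ from $0$ to $(n-1)u$.

The $dn-r_k$ vertices of $\gamma\setminus H_k$ go to distinct vertices of $\gamma'$ and keep their weights. The path $\gamma$ has $r_k$ other vertices, and $\gamma'$ has $r_k-d$. Hence
$$
T_n\le T^{(k)}+2r_kM_n .
$$
Each of the $dn$ vertices of $\gamma$ lies in at most $d$ of the sets $H_k$, so $\sum_k r_k\le d^2n$. Averaging over $k$ gives
$$
T_n\le\frac1n\sum_{k=1}^nT^{(k)}+2d^2M_n .
$$
Take expectations. ∎

### The squeeze

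*Proof of Theorem 1.* Let $N\ge3$ and $m=\lceil N^{1/3}\rceil$, so that $2\le m<N$. Put
$$
Z=\{je_1+(m-j)e_2:\ 1\le j\le m\}.
$$
Every $z\in Z$ satisfies $0\le z\le mu$, and so
$$
-z\ \le\ 0\ \le\ z\ \le\ z+(N-m)u\ \le\ Nu\ \le\ -z+(N+m)u .
$$
Extend the geodesic from $z$ to $z+(N-m)u$ at both ends, along deterministic paths, to a path from $0$ to $Nu$. In the same way, extend the geodesic from $0$ to $Nu$ to a path from $-z$ to $-z+(N+m)u$. This gives
$$
T\big(z,z+(N-m)u\big)+\xi_z\ \le\ T_N\ \le\ T\big(-z,-z+(N+m)u\big)-\eta_z,
$$
where each of $\xi_z,\eta_z$ is the sum of the weights at $dm$ distinct deterministic vertices. Averaging over $z\in Z$,
$$
L:=F_{N-m}(Z)+\xi\ \le\ T_N\ \le\ F_{N+m}(-Z)-\eta=:U,
$$
where $\xi$ and $\eta$ have mean zero and variance at most $dm$.

Since $L\le T_N\le U$, we have $\mathbb EL\le a_N\le\mathbb EU$ and
$$
(T_N-a_N)^2\le(L-a_N)^2+(U-a_N)^2 .
$$
Taking expectations,
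$$
\operatorname{Var}T_N\le\operatorname{Var}L+\operatorname{Var}U+(\mathbb EU-\mathbb EL)^2 .\tag{2}
$$
By Lemma 2 and the inequality $\operatorname{Var}(X+Y)\le2\operatorname{Var}X+2\operatorname{Var}Y$,
$$
\operatorname{Var}L+\operatorname{Var}U\le\frac{8dN}{\log m}+4dm .
$$
By Lemma 3,
$$
0\le\mathbb EU-\mathbb EL=a_{N+m}-a_{N-m}\le4d^2m\,\mathbb EM_{2N}.\tag{3}
$$
Finally, the expected maximum of the absolute values of $K$ standard Gaussians is at most $\sqrt{2\log(2K)}$, so $\mathbb EM_{2N}=O(\sqrt{\log N})$. Therefore
$$
\operatorname{Var}T_N\le\frac{24\,dN}{\log N}+O\big(N^{2/3}\log N\big).\qquad ∎
$$

## 3. General weights and free endpoints

Let $S$ be either $\{e_1,\dots,e_d\}$ or $\{e_d\pm e_i:1\le i<d\}$. Let $G_n(x)$ be the largest weight of an $n$-step path from $x$ with steps in $S$. These are the two polymer ground states considered in [8].

**Theorem 2.** *Suppose that $\mathbb E|\omega(0)|^p<\infty$ for some $p>2d$. Then $\operatorname{Var}T_N$ and $\operatorname{Var}G_N(0)$ are $O(N/\log N)$.*

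This includes uniform and gamma weights, and allows atoms and polynomial tails. I do not know of an earlier proof of the bound on $\operatorname{Var}T_N$ under a moment assumption alone.

Following [7], we encode the weights by fair bits and use a bound on greedy lattice animals. We need two published results.

* **Bonami's inequality** [4]. For square-integrable functions of countably many independent fair bits, $\|Q_sg\|_2\le\|g\|_{1+s}$, where $Q_s$ now multiplies the degree-$k$ part of the Walsh expansion by $s^{k/2}$. Consequently Lemma 1 holds for such functions, with the same proof, if we put $\partial_if=\frac12(f|_{b_i=1}-f|_{b_i=0})$ for each bit $b_i$.

* **Martin's bound** [9, Theorem 2.3]. Let $(Y_v)_{v\in\mathbb Z^d}$ be i.i.d. and nonnegative, with $\int_0^\infty\mathbb P(Y_0>t)^{1/d}\,dt<\infty$. Then the maximum of $\sum_{v\in\Lambda}Y_v$, over connected sets $\Lambda\ni0$ of $k$ vertices, has expectation $O(k)$. The hypothesis holds if $\mathbb EY_0^q<\infty$ for some $q>d$.

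*Proof of Theorem 2.* Competing paths have equal length, so we may assume that the weights are centered.

**Step 1: encoding.** Write $\omega(v)=\varphi(V_v)$, where $\varphi$ is the nondecreasing quantile function and the $V_v$ are independent and uniform on $(0,1)$. Let $\delta_{v,j}$ be the absolute change in $\omega(v)$ when the $j$-th binary digit of $V_v$ is flipped. With $h=2^{-j}$, monotonicity and Cauchy–Schwarz give
$$
\mathbb E\delta_{v,j}\le2\int_0^{1-h}\big(\varphi(t+h)-\varphi(t)\big)\,dt
=2\int_{1-h}^1\varphi-2\int_0^h\varphi\le4\sqrt h\,\|\omega(0)\|_2 .
$$
Also $\|\delta_{v,j}\|_p\le2\|\omega(0)\|_p$. Fix $q$ with $d<q<p/2$. By Hölder's inequality, $\|\delta_{v,j}\|_{2q}$ decays geometrically in $j$. So the i.i.d. variables $Y_v=\sum_j\delta_{v,j}^2$ satisfy
$$
\|Y_v\|_q\le\sum_j\|\delta_{v,j}\|_{2q}^2<\infty,
$$
and Martin's bound applies to them.

**Step 2: the replacement for Lemma 2.** Let $F=F_n(Z)$, $\gamma_z$ and $\rho_v$ be as in Lemma 2. Break ties between geodesics by the lexicographic order of their step sequences. This rule commutes with translations, so (1) still holds.

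Let $F'$ be the value of $F$ after flipping bit $(v,j)$. Using the old geodesics as competitors shows that $F-F'\le\delta_{v,j}\rho_v$. The variable $F-F'$ is symmetric in law, and $|\partial_{v,j}F|=\frac12|F-F'|$. Hence $\|\partial_{v,j}F\|_r\le\|\delta_{v,j}\rho_v\|_r$ for $r=1,2$. Using $\rho_v\le1$, Cauchy–Schwarz and (1), we get
$$
\|\partial_{v,j}F\|_2^2\le\mathbb E[\delta_{v,j}^2\rho_v],
\qquad
\|\partial_{v,j}F\|_1^2\le\mathbb E[\delta_{v,j}^2\rho_v]\;\mathbb E\rho_v\le\frac1m\mathbb E[\delta_{v,j}^2\rho_v].
$$
Thus Lemma 1 applies with
$$
A=\mathbb E\sum_vY_v\rho_v=\mathbb E\sum_{v\in\gamma_0}Y_v=O(n),
$$
where the last step is Martin's bound. We conclude that $\operatorname{Var}F_n(Z)=O(n/\log m)$.

**Step 3: fixed endpoint.** We have $\mathbb EM_n\le(n+1)^{d/p}\|\omega(0)\|_p$. Repeat the squeeze with $m=\lceil N^\varepsilon\rceil$, where $0<\varepsilon<\frac12-\frac dp$. By (2), (3) and Step 2,
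$$
\operatorname{Var}T_N=O\Big(\frac N{\log m}+m+m^2N^{2d/p}\Big)=O\Big(\frac N{\log N}\Big).
$$

**Step 4: free endpoint.** Choose distinct $\sigma,\sigma'\in S$ and put $Z=\{j\sigma+(m-j)\sigma':1\le j\le m\}$, with $m$ as in Step 3. Some linear function equals $1$ on all of $S$, so a path meets each translate of $Z$ or $-Z$ at most once. An $n$-step path, together with its starting point, lies in a connected set of $2n+1$ vertices. Hence Step 2 applies to the averages of $G_n$ over $Z$ and over $-Z$.

Prepending deterministic paths from $0$ to $z$ and from $-z$ to $0$ gives
$$
G_{N-m}(z)+\xi_z\le G_N(0)\le G_{N+m}(-z)-\eta_z ,
$$
where $\xi_z$ and $\eta_z$ are each sums of $m$ independent centered weights. In place of Lemma 3, dropping the last step of an optimal path gives
$$
\mathbb EG_n(0)-\mathbb EG_{n-1}(0)\le\mathbb E\max_{\|v\|_\infty\le n}|\omega(v)|=O(n^{d/p}).
$$
The calculation in Step 3 now gives $\operatorname{Var}G_N(0)=O(N/\log N)$. ∎
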